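\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\gr}{\mathscr{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dnc}{\mathscr{D}}
\newcommand{\intx}{\mathring{X}}
\newcommand{\inth}{\mathring{\HH}}
\newcommand{\T}{\mathcal{T}_{nc}X}
\newcommand{\Ns}{\mathscr{N}_{sing}(X)}
\newcommand{\BF}{\mathscr{B}_{\cF}}
\newcommand{\CT}{\mathscr{CT}}
\newcommand{\Mor}{\mathscr{M}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Index}{\operatorname{Index}}
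\newcommand{\Bott}{\operatorname{Bott}}
\newcommand{\Ch}{\operatorname{Ch}}

\title{A short proof of the cohomological formula for the Atiyah-Patodi-Singer index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}
Carrillo Rouse, Lescure and Monthubert expressed the index of a fully elliptic operator on a compact manifold with boundary $X$ as an integral over the singular normal bundle of an embedding of $X$ in a half-space. We give a short proof of their formula, and of the $K$-theoretic index theorem behind it, with no additional hypothesis. The semi-direct product of the $b$-groupoid with $\RR^N$ is the equivalence relation of one explicit submersion onto the half-space, and this description survives deformation to the normal cone. Properness, the orbit spaces and the cobordism then come all at once. The cobordism is the deformation to the normal cone of $X$ in the half-space with one corner removed, and the singular normal bundle is the union of two of its faces.

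\tableofcontents

\section{Introduction}

Let $M$ be a closed manifold embedded in $\RR^N$, with $N$ even, and let $N(M)$ be its normal bundle. The theorem of Atiyah and Singer \cite{AS,AS3} computes the index of an elliptic operator $D$ on $M$ by moving its symbol class to $N(M)$ with the Thom isomorphism $\mathscr{T}$:
\begin{equation}\label{AS}
\ind D=\int_{N(M)}\Ch(\mathscr{T}[\sigma_D]).
\end{equation}
Connes found a geometric explanation of this \cite[II.5]{Concg}. The embedding makes the tangent groupoid of $M$ act freely and properly on $M\times[0,1]\times\RR^N$. The orbit space is the deformation to the normal cone of $M$ in $\RR^N$, a cobordism between $N(M)$ and $\RR^N$, and the Thom isomorphism for crossed products turns the analytic index into the map defined by this cobordism.

\vspace{2mm}

{\bf The case of manifolds with boundary}

\vspace{2mm}

On a compact manifold with boundary $X$, the index studied by Atiyah, Patodi and Singer \cite{APS} is not determined by the principal symbol. It is determined by a finer class $[\sigma_D]$ in the $K$-theory of a groupoid $\T$, the noncommutative tangent space, through a morphism
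$$\ind_\cF:K_0(C^*(\T))\longrightarrow\ZZ,$$
see \cite{DL05,Les09}. This morphism is defined by an open subgroupoid $\Gamma_\cF$ of the tangent groupoid $\Gamma^{tan}$ of the $b$-groupoid $\Gamma$ of $X$. A topological description of it, in the language of conical singularities, was given by Debord, Lescure and Nistor \cite{DLN}. Following the announcement \cite{CMont}, Carrillo Rouse, Lescure and Monthubert \cite{CLM} adapted Connes' method and obtained an analogue of (\ref{AS}).

Their construction starts from an embedding
\begin{equation}\label{embedding}
\iota=(j,\rho):X\hookrightarrow\HH=\RR^{N-1}\times[0,\infty),
\end{equation}
where $N$ is even and $\rho$ is a defining function of $\partial X$. The embedding makes $\Gamma^{tan}$ act on $X\times[0,1]\times\RR^N$. For $\T$, the orbit space is the singular normal bundle
$$\Ns=N(X)\times\{0\}\ \sqcup\ \RR^{N-1}\times(0,1).$$
For $\Gamma_\cF$, it is a space $\BF=\Ns\sqcup\RR^N\times(0,1]$, which defines a morphism $\ind_{\BF}:K^0(\Ns)\to K^0(\RR^N)$. Their main result is the following.

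\begin{theorem}[{\cite[Theorem 4.4 and Corollary 5.1]{CLM}}]\label{main}
For any compact manifold with boundary $X$ and any embedding {\rm(\ref{embedding})}, the Connes-Thom map $\CT$ below is an isomorphism and the diagram
$$\xymatrix{
K_0(C^*(\T))\ar[d]_-{\CT}\ar[rr]^-{\ind_\cF}&&\ZZ\\
K^0(\Ns)\ar[rr]_-{\ind_{\BF}}&&K^0(\RR^N)\ar[u]_-{\Bott}
}$$
commutes. Moreover $\ind_\cF=\int_{\Ns}\Ch\circ\,\CT$, and every fully elliptic operator $D$ on $X$ satisfies
\begin{equation}\label{formula}
\Index_{APS}(D)=\int_{\Ns}\Ch(\CT[\sigma_D]).
\end{equation}
\end{theorem}

As in the closed case, the $K$-theoretic part of the argument is formal and the work lies in the geometry of the action. In \cite{CLM} (we use the numbering of the arXiv version), properness is proved by three case analyses of sequences: for $\Gamma$, for its algebroid and for $\Gamma^{tan}$ (Lemmas 3.3 and 3.4, Proposition A.5). The two parts of the orbit space are then identified separately (Lemmas 3.8 and 3.9). Finally $\BF$ is made into an oriented manifold by means of a tubular neighbourhood, an open cover and an atlas built for the purpose (Lemma 3.10, Proposition 3.11).

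We replace all these steps by one statement, Proposition \ref{key} below. Write $\dnc(\HH,X)$ for the deformation to the normal cone of $\iota(X)$ in $\HH$.

\begin{proposition}\label{keyintro}
The groupoid of the action of $\Gamma^{tan}$ is the equivalence relation defined by a surjective submersion $X\times[0,1]\times\RR^N\to\dnc(\HH,X)$.
\end{proposition}

The reason is simple. Let $\RR^N=\RR^{N-1}\times\RR$ act on $\HH$ by horizontal translations and vertical dilations. The equation defining $\Gamma$ says exactly that $\Gamma\times\RR^N$ is the equivalence relation of the submersion $(x,v)\mapsto v\cdot\iota(x)$. Now apply the functor $\dnc$, which preserves submersions and their fibre products. It follows that $\BF$ is open in the manifold with corners $\dnc(\HH,X)$. Its interior is $\RR^N\times(0,1)$, so it is orientable, and Stokes' theorem gives (\ref{formula}).

The statement, and its reduction to a question on orbit spaces, are those of \cite{CLM}, modelled on \cite{Concg}; the same scheme is applied to foliations in \cite{ACR}. The two ingredients of Proposition \ref{keyintro} also have precedents. For the undeformed $b$-groupoid, the orbit space was described as a manifold with corners by Carrillo Rouse, Lescure and Vel\'asquez \cite[Section 3]{CLV} (see also \cite{SV}), and Lemma \ref{undeformed} should be regarded as the simplest case of their description. The compatibility of $\dnc$ with fibre products is recorded by Debord and Skandalis \cite[Section 4.1]{DS}, and functorial properties of $\dnc$ are used systematically for Gysin maps in \cite{HS,CK}. Our contribution is to combine the two, and so to recognize $\BF$ and $\Ns$ inside $\dnc(\HH,X)$.

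No result of \cite{CLM} or of its sequels is used, and the property of $\dnc$ that we need is proved in the appendix. The general results that we quote are stated where they are needed, and the original proof relies on them too. They are the restriction and symbol exact sequences of a groupoid, Morita equivalence, Connes' Thom isomorphism and Stokes' theorem.

\vspace{1mm}

{\bf Further developments:} The extension to manifolds with corners is proposed in \cite{CLM}, where the computation of the orbit spaces is named as the obstacle. With $k$ boundary hypersurfaces, the present method suggests using $k$ dilations and deforming $\RR^{N-k}\times[0,\infty)^k$ along $X$. We do not pursue this here, nor the comparison of (\ref{formula}) with the eta invariant.

\section{Groupoids}

\subsection{Preliminaries}

Manifolds are Hausdorff and second countable, and may have corners. A \emph{submersion} is a smooth map which is locally a projection $U\times V\to U$, with $V$ open in a Euclidean space. For a map between manifolds with boundary, it is enough that the differential be onto and that a defining function of the boundary pull back to a defining function of the boundary. Indeed, the pulled-back coordinates can then be completed to a chart.

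Our groupoids are Lie groupoids, whose range and source maps $r,s$ are submersions, or restrictions of Lie groupoids to locally closed saturated sets of units. We use full $C^*$-algebras, defined with half-densities. If $F$ is a closed saturated set of units of $\gr$, with complement $U$, restriction gives an exact sequence \cite{Ren,HS}
\begin{equation}\label{exact}
0\to C^*(\gr|_U)\to C^*(\gr)\to C^*(\gr|_F)\to0.
\end{equation}

The $K$-theory and cohomology of spaces have compact supports. For an oriented topological manifold $W$, the symbol $\int_W$ denotes evaluation on the fundamental class. The integer $N$ is even, $\beta$ is the generator of $K^0(\RR^N)$ with $\int_{\RR^N}\Ch\beta=1$, and $\Bott:K^0(\RR^N)\to\ZZ$ sends $\beta$ to $1$. Thus $\Bott=\int_{\RR^N}\Ch$.

\subsection{The free proper groupoid of a submersion}

A surjective submersion $q:Z\to B$ defines the Lie groupoid
$$R(q)=Z\times_BZ=\{(z,z'):q(z)=q(z')\}\rightrightarrows Z.$$
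It is free and proper because it is closed in $Z\times Z$. Its orbit space is $B$ because $q$ is open. For $C\subset B$ locally closed, let $R(q)_C$ be its restriction to $q^{-1}(C)$, whose orbit space is $C$.

Acting by integral kernels, $C^*(R(q)_C)$ is the algebra of compact operators of the full Hilbert $C_0(C)$-module with fibres $L^2(q^{-1}(b))$, $b\in C$. This is an elementary case of \cite[Theorem 2.8]{MRW}. It gives the Morita isomorphism
\begin{equation}\label{morita}
\Mor:K_0(C^*(R(q)_C))\stackrel{\approx}{\longrightarrow}K^0(C).
\end{equation}
The module over $C$ restricts to the module over any closed subset of $C$, so $\Mor$ commutes with restriction to closed subsets.

\subsection{Semi-direct groupoids and the Connes-Thom isomorphism}

A smooth morphism $h:\gr\to\RR^N$ defines the semi-direct groupoid $\gr_h=\gr\times\RR^N\rightrightarrows\gr^{(0)}\times\RR^N$, with
$$r(\gamma,v)=(r(\gamma),v),\qquad s(\gamma,v)=(s(\gamma),v+h(\gamma)),$$
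and product $(\gamma,v)(\gamma',v+h(\gamma))=(\gamma\gamma',v)$. Fourier transformation in $v$ identifies $C^*(\gr_h)$ with $C^*(\gr)\rtimes\RR^N$, where $\zeta\in\RR^N$ acts by multiplication by $e^{i\zeta\cdot h}$ \cite[Proposition II.5.7]{Concg}.

\begin{theorem}[{Connes \cite{Con81}, \cite[II.C]{Concg}}]
For each action of $\RR^N$ on a $C^*$-algebra $A$ there is an isomorphism $K_0(A)\to K_0(A\rtimes\RR^N)$. It is natural for equivariant homomorphisms, and for the trivial action it is the product with $\beta$.
\end{theorem}

We obtain an isomorphism
$$\CT_h:K_0(C^*(\gr))\stackrel{\approx}{\longrightarrow}K_0(C^*(\gr_h))$$
which commutes with restriction to closed saturated sets. Apply this to $\gr\times[0,1]$ with the morphism $\tilde h(\gamma,\lambda)=\lambda h(\gamma)$, and to the restrictions $ev_0,ev_1$ at $\lambda=0,1$. The result is $\CT_h(\xi)=(ev_1)_*(ev_0)_*^{-1}(\xi\otimes\beta)$, which is the description from \cite{ENN} taken as a definition in \cite{CLM}.

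We need to compute $\CT_h$ in one case only. For a nonempty manifold $M$ without boundary, identify $K_0(C^*(M\times M))=K_0(\mathcal{K}(L^2M))$ with $\ZZ$ by the rank.

\begin{lemma}\label{pair}
Let $f:M\to\RR^N$ be smooth and let $h(x,y)=f(x)-f(y)$. Then $(M\times M)_h$ is the groupoid of the submersion $(x,v)\mapsto v+f(x)$, and $\Bott\circ\Mor\circ\CT_h$ is the identity of $\ZZ$.
\end{lemma}

\begin{proof}
The formulas for $r$ and $s$ show that $(M\times M\times[0,1])_{\tilde h}$ is the groupoid of the submersion $(x,\lambda,v)\mapsto(\lambda,v+\lambda f(x))$ onto $[0,1]\times\RR^N$. Let $p$ be a rank one projection, viewed as constant in $\lambda$. The class $\Mor\CT_{\tilde h}[p]\in K^0([0,1]\times\RR^N)$ restricts to $\Mor([p]\otimes\beta)=\beta$ at $\lambda=0$, and to $\Mor\CT_h[p]$ at $\lambda=1$. These two restrictions are equal by homotopy invariance.
\end{proof}

\section{Noncommutative spaces and their orbit spaces}

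\subsection{The noncommutative tangent space}

Let $X$ be a compact manifold with boundary, not necessarily connected or orientable, with interior $\intx$ and boundary defining function $\rho$. Its $b$-groupoid \cite{Mont} is
$$\Gamma=\{(x,y,\alpha)\in X\times X\times\RR:\rho(x)=e^\alpha\rho(y)\}\rightrightarrows X,$$
with range $x$, source $y$ and product $(x,y,\alpha)(y,z,\alpha')=(x,z,\alpha+\alpha')$. It is a manifold with interior $\intx\times\intx$ and boundary $\partial X\times\partial X\times\RR$. Near the boundary it is parametrized by $\rho(x)$, $\alpha$ and the projections of $x$ and $y$ to $\partial X$ in a collar.

With the notation of Appendix \ref{appendix}, the tangent groupoid \cite{Concg,MP} is
$$\Gamma^{tan}=\dnc(\Gamma,X)=A\Gamma\times\{0\}\ \sqcup\ \Gamma\times(0,1]\ \rightrightarrows\ X\times[0,1],$$
where $A\Gamma$ is the normal bundle of the units. Its range and source maps are $\dnc(r)$ and $\dnc(s)$. Its product is that of $\Gamma$ for $t>0$, and fibrewise addition for $t=0$.

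\begin{definition}
The groupoid $\Gamma_\cF$ and the noncommutative tangent space $\T$ are the restrictions of $\Gamma^{tan}$ to the saturated sets
$$X_\cF=(X\times[0,1])\setminus(\partial X\times\{1\})\quad\text{and}\quad X_\partial=X_\cF\setminus(\intx\times(0,1]).$$
\end{definition}

\subsection{Embeddings in a half-space and the orbit map}

Fix an embedding $\iota=(j,\rho)$ as in (\ref{embedding}). In \cite{CLM} the map $j$ is itself an embedding, but we do not need this. If $\partial X=\emptyset$, replace $\HH$ by its interior $\inth$ throughout; the terms involving $\partial\HH$ then disappear. We identify $X$ with the neat submanifold $\iota(X)$ of $\HH$, and $\inth$ with $\RR^N$ by $(u,\tau)\mapsto(u,\log\tau)$.

The embedding defines the morphism
$$h:\Gamma\to\RR^N,\qquad h(x,y,\alpha)=(j(x)-j(y),\alpha).$$
Let $h^T:\Gamma^{tan}\to\RR^N$ be the second component of $\dnc(h):\Gamma^{tan}\to\dnc(\RR^N,0)=[0,1]\times\RR^N$. It is a smooth morphism, equal to $h/t$ for $t>0$ and to the normal derivative of $h$ for $t=0$.

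Write $v=(v',v_N)\in\RR^{N-1}\times\RR$, and set
\begin{equation}\label{a}
Z=X\times\RR^N,\qquad a:Z\to\HH,\qquad a(x,v)=(j(x)+v',\,e^{v_N}\rho(x)).
\end{equation}

\begin{lemma}\label{undeformed}
The map $a$ is a surjective submersion, and $(r,s):\Gamma_h\to R(a)$ is an isomorphism of Lie groupoids.
\end{lemma}

\begin{proof}
The image of $\{x\}\times\RR^N$ is $\inth$ if $x\in\intx$ and $\partial\HH$ if $x\in\partial X$, so $a$ is onto. The last component $e^{v_N}\rho(x)$ is a defining function of $\partial Z$ without critical points, and the variable $v'$ supplies the other directions. Hence $a$ is a submersion.

The equation $a(x,v)=a(y,w)$ reads
$$\rho(x)=e^{w_N-v_N}\rho(y),\qquad w'=v'+j(x)-j(y).$$
It says that $\gamma=(x,y,w_N-v_N)$ belongs to $\Gamma$ and that $w=v+h(\gamma)$. So $(r,s)$ takes values in $R(a)$ and has the smooth inverse $((x,v),(y,w))\mapsto(\gamma,v)$.
\end{proof}

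Since $a(x,0)=\iota(x)$, the map $a$ is a map of pairs $(Z,X\times0)\to(\HH,X)$. By (\ref{product}), it induces
$$q=\dnc(a):X\times[0,1]\times\RR^N\longrightarrow\dnc(\HH,X)=N(X)\times\{0\}\ \sqcup\ \HH\times(0,1],$$
where $N(X)$ is the normal bundle of $\iota$. Explicitly,
\begin{equation}\label{q}
q(x,t,v)=\begin{cases}
\big((j(x)+tv',\,e^{tv_N}\rho(x)),\,t\big)&\text{if }t>0,\\
\big([(v',\rho(x)v_N)]_x,\,0\big)&\text{if }t=0,
\end{cases}
\end{equation}
where $[\,\cdot\,]_x$ denotes the class of a vector in $N_x(X)$.

\begin{proposition}\label{key}
The map $q$ is a surjective submersion, and $(r,s):(\Gamma^{tan})_{h^T}\to R(q)$ is an isomorphism of Lie groupoids. In particular $(\Gamma^{tan})_{h^T}$ is free and proper, with orbit space $\dnc(\HH,X)$.
\end{proposition}

\begin{proof}
Proposition \ref{fibre} applies to $a$, so $q$ is a surjective submersion. Using in turn (\ref{product}), Lemma \ref{undeformed} and Proposition \ref{fibre}, we get diffeomorphisms
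$$\Gamma^{tan}\times\RR^N\ \cong\ \dnc(\Gamma_h)\ \cong\ \dnc(Z\times_\HH Z)\ \cong\ \dnc(Z)\times_{\dnc(\HH)}\dnc(Z)=R(q),$$
each deformation being taken along the evident copy of $X$. It remains to see that their composite is $(r,s)$. For $t>0$, the first one sends $(\gamma,t,v)$ to the point $(\gamma,tv)$ of $\Gamma_h$ at time $t$. The second sends this to $\big((r(\gamma),tv),(s(\gamma),tv+h(\gamma))\big)$. Read through (\ref{product}), the result in $R(q)$ is
$$\big((r(\gamma),t,v),\ (s(\gamma),t,v+h(\gamma)/t)\big).$$
So the composite is $(r,s)$ for $t>0$, hence everywhere by continuity. Finally, $(r,s)$ is always a morphism of groupoids.
\end{proof}

\subsection{The singular normal bundle and the APS classifying space}

\begin{definition}
We set
$$\BF=\dnc(\HH,X)\setminus(\partial\HH\times\{1\}),\qquad\Ns=\BF\setminus(\inth\times(0,1]).$$
\end{definition}

Thus $\Ns$ is the union of two closed faces of $\BF$, namely $N(X)\times\{0\}$ and
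$$\dnc_\partial=\dnc(\partial\HH,\partial X)|_{t<1}=N(\partial X)\times\{0\}\ \sqcup\ \RR^{N-1}\times(0,1).$$
They are glued along their common boundary $N(X)|_{\partial X}=N(\partial X)$, the normal bundle of $\partial X$ in $\RR^{N-1}$. The remaining face of $\BF$ is $\inth\times\{1\}=\RR^N$.

By (\ref{q}), the inverse images under $q$ of $\BF$, $\Ns$ and $\inth\times\{1\}$ are the products of $X_\cF$, $X_\partial$ and $\intx\times\{1\}$ with $\RR^N$. Proposition \ref{key} therefore restricts to
\begin{equation}\label{three}
(\Gamma_\cF)_{h^T}=R(q)_{\BF},\quad(\T)_{h^T}=R(q)_{\Ns},\quad(\intx\times\intx)_h=R(q)_{\RR^N}.
\end{equation}
For each of these three groupoids we write $\CT$ for the Connes-Thom isomorphism followed by the Morita isomorphism (\ref{morita}). In particular we have an isomorphism
$$\CT:K_0(C^*(\T))\stackrel{\approx}{\longrightarrow}K^0(\Ns).$$

\begin{remark}
These are the objects of \cite{CLM}. There, $\BF$ carries by definition the topology of the orbit space of $(\Gamma_\cF)_{h^T}$, and $\Ns$ is the gluing of $N(X)$ and $\dnc_\partial$. On $X_\partial\times\RR^N$, formula (\ref{q}) is their orbit map, once $v$ is read as a tangent vector to $\HH$ through the vector fields $\partial_u,\tau\partial_\tau$.
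\end{remark}

Let $e_0$ and $e_1$ denote restriction from $\BF$ to the closed subsets $\Ns$ and $\RR^N$. The kernel of $e_0$ is the contractible algebra $C_0(\inth\times(0,1])$, so we may define
$$\ind_{\BF}=(e_1)_*(e_0)_*^{-1}:K^0(\Ns)\to K^0(\RR^N).$$

Being open in the manifold with corners $\dnc(\HH,X)$, the space $\BF$ is a topological manifold with boundary, of dimension $N+1$. It is orientable, since its interior is $\inth\times(0,1)$. Its boundary is the disjoint union of the closed sets $\RR^N$ and $\Ns$. We give $\RR^N$ its usual orientation and, as in \cite{CLM}, orient $\BF$ and $\Ns$ so that $\partial\BF=\RR^N\sqcup(-\Ns)$.

\begin{proposition}\label{stokes}
For every $\eta\in K^0(\Ns)$,
$$\Bott(\ind_{\BF}\eta)=\int_{\Ns}\Ch\eta.$$
\end{proposition}

\begin{proof}
We use Stokes' theorem in its topological form. If $W$ is an oriented topological manifold with boundary, of dimension $N+1$, then $[\partial W]$ bounds in the locally finite homology of $W$, so $\int_{\partial W}c|_{\partial W}=0$ for all $c\in H_c^N(W;\RR)$. Take $W=\BF$, and let $c$ be the degree $N$ part of $\Ch((e_0)_*^{-1}\eta)$. By naturality of $\Ch$, this gives $\int_{\RR^N}\Ch(\ind_{\BF}\eta)-\int_{\Ns}\Ch\eta=0$.
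\end{proof}

\section{The index theorem in $K$-theory}

\subsection{The Fredholm index morphism}

We also write $e_0$ and $e_1$ for restriction from $\Gamma_\cF$ to the closed saturated sets $X_\partial$ and $\intx\times\{1\}$. By (\ref{exact}), the kernel of $e_0$ is the contractible algebra $C^*(\intx\times\intx)\otimes C_0((0,1])$. The Fredholm index morphism is
$$\ind_\cF=(e_1)_*(e_0)_*^{-1}:K_0(C^*(\T))\to K_0(C^*(\intx\times\intx))=\ZZ.$$

Its relation with operators is known \cite{LMN,Les09}, and we include the short argument. For a Lie groupoid $\gr$ with compact unit space, the norm closure of the pseudodifferential operators of order $0$ fits in the symbol sequence \cite{MP,LMN}
$$0\to C^*(\gr)\to\overline{\Psi^0}(\gr)\to C(S^*\gr)\to0,$$
where $S^*\gr$ is the cosphere bundle of the algebroid. The sequence is compatible with restriction to closed saturated sets. It also holds with coefficients in vector bundles, which we omit from the notation.

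An operator $P\in\overline{\Psi^0}(\Gamma)$ is \emph{fully elliptic} if its principal symbol and its restriction to $\partial X$ are invertible. Since $S^*\Gamma^{tan}=S^*\Gamma\times[0,1]$, there is $\tilde P\in\overline{\Psi^0}(\Gamma^{tan})$ whose symbol is that of $P$ for every $t$. After adding an element of $C^*(\Gamma^{tan})$, we may assume $\tilde P|_{t=1}=P$.

Then $\tilde P$ has an inverse $Q_1$ modulo $C^*(\Gamma^{tan})$, and an inverse $Q_2$ modulo the operators vanishing on $\partial X\times\{1\}$. So $Q_1+Q_2-Q_1\tilde PQ_2$ is an inverse modulo the intersection of these two ideals, which is $C^*(\Gamma_\cF)$ by (\ref{exact}). Hence $\tilde P$ has an index class $[\tilde P]\in K_0(C^*(\Gamma_\cF))$. Two choices of $\tilde P$ differ by an element of $C^*(\Gamma_\cF)$ and give the same class. The \emph{noncommutative symbol} of $P$ is the class of $\tilde P|_{\T}$, that is,
$$[\sigma_P]=(e_0)_*[\tilde P]\in K_0(C^*(\T)).$$

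Restriction to $\intx\times\{1\}$ shows that $P$ is Fredholm on the $L^2$ sections over $\intx$ for a $b$-metric. Following \cite{CLM}, we write $\Index_{APS}(P)$ for its Fredholm index; see \cite{Mel} for the link with the boundary problem of \cite{APS}. As there, a fully elliptic operator $D$ of positive order has the symbol class and the index of its bounded transform $D(1+D^*D)^{-1/2}$.

\begin{proposition}\label{fredholm}
Every fully elliptic operator $D$ satisfies $\ind_\cF[\sigma_D]=\Index_{APS}(D)$.
\end{proposition}

\begin{proof}
We may assume that $D=P$ has order $0$. By construction $\ind_\cF[\sigma_P]=(e_1)_*[\tilde P]$. This is the index class of $P$ in $K_0(\mathcal{K}(L^2\intx))=\ZZ$, which is its Fredholm index.
\end{proof}

\subsection{Equality with the topological index}

\begin{theorem}[$K$-theoretic APS]\label{KAPS}
We have $\ind_\cF=\Bott\circ\ind_{\BF}\circ\,\CT$ on $K_0(C^*(\T))$. In particular, the right-hand side is independent of the embedding.
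\end{theorem}

\begin{proof}
The Connes-Thom and Morita isomorphisms commute with restrictions, so (\ref{three}) gives a commutative diagram
$$\xymatrix{
K_0(C^*(\T))\ar[d]_-{\CT}&K_0(C^*(\Gamma_\cF))\ar[d]_-{\CT}\ar[l]_-{(e_0)_*}^-{\approx}\ar[r]^-{(e_1)_*}&K_0(C^*(\intx\times\intx))=\ZZ\ar[d]_-{\CT}\\
K^0(\Ns)&K^0(\BF)\ar[l]_-{(e_0)_*}^-{\approx}\ar[r]^-{(e_1)_*}&K^0(\RR^N).
}$$
Its rows are $\ind_\cF$ and $\ind_{\BF}$. Put $f=(j,\log\rho):\intx\to\RR^N$. On $\intx\times\intx$ we have $h(x,y)=f(x)-f(y)$, and under $\inth=\RR^N$ formula (\ref{q}) becomes $q(x,1,v)=v+f(x)$. By Lemma \ref{pair}, the right vertical arrow is $\Bott^{-1}$.
\end{proof}

\section{The cohomological formula}

\begin{corollary}\label{cohomological}
For every $\xi\in K_0(C^*(\T))$,
$$\ind_\cF(\xi)=\int_{\Ns}\Ch(\CT\xi).$$
In particular, {\rm(\ref{formula})} holds for every fully elliptic operator $D$.
\end{corollary}

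\begin{proof}
Combine Theorem \ref{KAPS} with Proposition \ref{stokes} for $\eta=\CT\xi$. For the last assertion, take $\xi=[\sigma_D]$ and use Proposition \ref{fredholm}.
\end{proof}

This completes the proof of Theorem \ref{main}. No smooth structure on $\Ns$ was needed. Any choice of collars for the two faces provides one, and evaluation on the fundamental class is then integration of forms. If $\omega_D$ is a compactly supported closed form representing $\Ch(\CT[\sigma_D])$, we recover the decomposition of \cite{CLM} into an interior term and a boundary term:
$$\Index_{APS}(D)=\int_{N(X)}\omega_D+\int_{\dnc_\partial}\omega_D.$$

\appendix

\section{Deformation to the normal cone and submersions}\label{appendix}

We recall the standard construction \cite{HS,DS}, allowing a boundary. A \emph{pair} $(M,Y)$ is a manifold with (possibly empty) boundary $M$ together with a closed \emph{neat} submanifold $Y$. This means that a defining function of $\partial M$ restricts to a defining function of $\partial Y$. Then $M$ is covered by charts $(y,\eta)\in U\subset E\times\RR^m$ in which $Y=\{\eta=0\}$, where $E$ is a Euclidean space or half-space. With $N_Y^M$ the normal bundle, set
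$$\dnc(M,Y)=N_Y^M\times\{0\}\ \sqcup\ M\times(0,1].$$
We write $\dnc(M)$ when $Y$ is understood. Each chart $U$ gives a chart of $\dnc(M,Y)$ with domain $\{(y,\eta,t)\in E\times\RR^m\times[0,1]:(y,t\eta)\in U\}$. It sends $(y,\eta,t)$ to $((y,t\eta),t)$ if $t>0$, and to the normal vector $\eta$ at $y$ if $t=0$.

A smooth map of pairs $f:(M,Y)\to(M',Y')$ induces a map $\dnc(f)$, equal to $f\times\mathrm{id}$ for $t>0$ and to the normal derivative of $f$ for $t=0$. If $f=(f_1,f_2)$ in charts, then near $t=0$
$$\dnc(f)(y,\eta,t)=\Big(f_1(y,t\eta),\ \int_0^1\partial_\eta f_2(y,\lambda t\eta)\,\eta\,d\lambda,\ t\Big),$$
which is smooth. So the charts are compatible, and $\dnc$ is a functor from pairs to manifolds with corners. The interior of $\dnc(M,Y)$ is $\mathring M\times(0,1)$. The space is Hausdorff, because two points with the same image in $M\times[0,1]$ lie in a common chart. For $O\subset M$ open, $\dnc(O,O\cap Y)$ is the open subset of $\dnc(M,Y)$ lying over $O$.

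The charts also show that $\dnc(Y,Y)=Y\times[0,1]$ and that
\begin{equation}\label{product}
\dnc(M,Y)\times\RR^k\cong\dnc(M\times\RR^k,Y\times0),
\end{equation}
by the diffeomorphism given for $t>0$ by $((m,t),v)\mapsto((m,tv),t)$.

\begin{proposition}[{cf.\ \cite[Section 4.1]{DS}}]\label{fibre}
Let $a:(Z,Y)\to(B,Y')$ be a map of pairs which is a surjective submersion and restricts to a diffeomorphism $Y\to Y'$. Embed $Y$ diagonally in $Z\times_BZ$, and let $p_1,p_2:Z\times_BZ\to Z$ be the projections. Then $\dnc(a)$ is a surjective submersion, and
$$\Phi=(\dnc(p_1),\dnc(p_2)):\dnc(Z\times_BZ)\longrightarrow\dnc(Z)\times_{\dnc(B)}\dnc(Z)$$
is a diffeomorphism.
\end{proposition}

\begin{proof}
Over $t>0$ we have $\dnc(a)=a\times\mathrm{id}$ and $\Phi$ is the identity, so only $t=0$ needs attention.

Consider first the model case where $(Z,Y)=(B\times\RR^n,Y'\times0)$ and $a$ is the projection. By (\ref{product}), $\dnc(a)$ is the projection $\dnc(B)\times\RR^n\to\dnc(B)$, and $\Phi$ is the identity of $\dnc(B)\times\RR^n\times\RR^n$.

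In general, let $y\in Y$ and choose a neighbourhood $O\cong U\times V$ of $y$, with $V$ open in $\RR^n$, on which $a$ is the projection to $U$. After shrinking $U$, the part of $Y$ over $U$ is the graph of a smooth map $g:Y'\cap U\to V$, and $g$ extends smoothly to $U$. The change of variables $(u,w)\mapsto(u,w-g(u))$ identifies $(O,O\cap Y)$, over $B$, with an open part of the model.

Therefore $\dnc(a)$ is a submersion on $\dnc(O)$, and its image contains the normal space at $a(y)$. This proves the first assertion. Moreover, the inverse image under $\Phi$ of the open set $\dnc(O)\times_{\dnc(B)}\dnc(O)$ is $\dnc(O\times_BO)$, and by the model case $\Phi$ is a diffeomorphism between them. Since $a$ is injective on $Y$, two normal vectors with the same image under $\dnc(a)$ lie over the same point $y$. So these open sets cover the part $t=0$ of the fibre product, and $\Phi$ is a diffeomorphism.
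\end{proof}

\begin{thebibliography}{99}

\bibitem{ACR}
I.~Akrour and P.~Carrillo~Rouse.
\newblock Longitudinal $b$-operators, Blups and index theorems.
\newblock arXiv:1711.11197.

\bibitem{APS}
M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer.
\newblock Spectral asymmetry and Riemannian geometry. I.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 77:43--69, 1975.

\bibitem{AS}
M.~F. Atiyah and I.~M. Singer.
\newblock The index of elliptic operators. I.
\newblock {\em Ann. of Math. (2)}, 87:484--530, 1968.

\bibitem{AS3}
M.~F. Atiyah and I.~M. Singer.
\newblock The index of elliptic operators. III.
\newblock {\em Ann. of Math. (2)}, 87:546--604, 1968.

\bibitem{CK}
P.~Carrillo~Rouse and Q.~Karegar~Baneh~Kohal.
\newblock Gysin maps and wrong way functoriality via geometric deformation groupoids.
\newblock arXiv:2605.03584.

\bibitem{CLM}
P.~Carrillo~Rouse, J.-M. Lescure, and B.~Monthubert.
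\newblock A cohomological formula for the Atiyah-Patodi-Singer index on manifolds with boundary.
\newblock {\em J. Topol. Anal.}, 6:27--74, 2014. arXiv:1207.3514.

\bibitem{CLV}
P.~Carrillo~Rouse, J.-M. Lescure, and M.~Vel\'asquez.
\newblock On Fredholm boundary conditions on manifolds with corners I: Global corner's cycles obstructions.
\newblock arXiv:1910.11049.

\bibitem{CMont}
P.~Carrillo~Rouse and B.~Monthubert.
\newblock An index theorem for manifolds with boundary.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 347:1393--1398, 2009.

\bibitem{Con81}
A.~Connes.
\newblock An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\RR$.
\newblock {\em Adv. in Math.}, 39:31--55, 1981.

\bibitem{Concg}
A.~Connes.
\newblock {\em Noncommutative geometry}.
\newblock Academic Press, San Diego, 1994.

\bibitem{DL05}
C.~Debord and J.-M. Lescure.
\newblock $K$-duality for pseudomanifolds with isolated singularities.
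\newblock {\em J. Funct. Anal.}, 219:109--133, 2005.

\bibitem{DLN}
C.~Debord, J.-M. Lescure, and V.~Nistor.
\newblock Groupoids and an index theorem for conical pseudo-manifolds.
\newblock {\em J. Reine Angew. Math.}, 628:1--35, 2009.

\bibitem{DS}
C.~Debord and G.~Skandalis.
\newblock Blowup constructions for Lie groupoids and a Boutet de Monvel type calculus.
\newblock arXiv:1705.09588.

\bibitem{ENN}
G.~A. Elliott, T.~Natsume, and R.~Nest.
\newblock The Heisenberg group and $K$-theory.
\newblock {\em $K$-Theory}, 7:409--428, 1993.

\bibitem{HS}
M.~Hilsum and G.~Skandalis.
\newblock Morphismes $K$-orient\'es d'espaces de feuilles et fonctorialit\'e en th\'eorie de Kasparov.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 20:325--390, 1987.

\bibitem{LMN}
R.~Lauter, B.~Monthubert, and V.~Nistor.
\newblock Pseudodifferential analysis on continuous family groupoids.
\newblock {\em Doc. Math.}, 5:625--655, 2000.

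\bibitem{Les09}
J.-M. Lescure.
\newblock Elliptic symbols, elliptic operators and Poincar\'e duality on conical pseudomanifolds.
\newblock {\em J. K-Theory}, 4:263--297, 2009.

\bibitem{Mel}
R.~B. Melrose.
\newblock {\em The Atiyah-Patodi-Singer index theorem}.
\newblock A K Peters, Wellesley, 1993.

\bibitem{Mont}
B.~Monthubert.
\newblock Groupoids and pseudodifferential calculus on manifolds with corners.
\newblock {\em J. Funct. Anal.}, 199:243--286, 2003.

\bibitem{MP}
B.~Monthubert and F.~Pierrot.
\newblock Indice analytique et groupo\"{\i}des de Lie.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 325:193--198, 1997.

\bibitem{MRW}
P.~S. Muhly, J.~N. Renault, and D.~P. Williams.
\newblock Equivalence and isomorphism for groupoid $C^*$-algebras.
\newblock {\em J. Operator Theory}, 17:3--22, 1987.

\bibitem{Ren}
J.~Renault.
\newblock {\em A groupoid approach to $C^*$-algebras}.
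\newblock Lecture Notes in Mathematics 793, Springer, Berlin, 1980.

\bibitem{SV}
T.~Schick and M.~Vel\'asquez.
\newblock Conormal homology of manifolds with corners.
\newblock arXiv:2111.13601.

\end{thebibliography}

\end{document}
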